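\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\medbreak}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}

\begin{center}
{\Large\bf Residual plurisubharmonic functions by pasting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Rashkovskii's theorem on the residual function $g_\phi$ of a negative plurisubharmonic function $\phi$ with small unbounded locus in a B-regular domain. One pasting argument shows that $\phi$ and $g_\phi$ have the same residual function in every subdomain. Idempotency, maximality and the boundary values of $g_\phi$ follow at once. We also show that the smallness assumption can be dropped inside the domain, but not on its boundary.

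\medskip\noindent
{\sl Mathematics Subject Classification}: 32U05, 32U20, 32U35
\end{abstract}

\section{Introduction}

Pluricomplex Green functions are upper envelopes of negative plurisubharmonic ({\it psh}) functions with prescribed singularities. In \cite{R22}, Rashkovskii allowed the singularity to be that of an arbitrary $\phi\in\PSH^-(D)$, the class of psh functions $\phi\le0$, $\phi\not\equiv-\infty$, in a bounded domain $D\subset\Cn$. Put
$$\cS_{\phi,D}=\{w\in\PSH^-(D):\: w\le\phi+C \text{ in $D$ for some constant } C\}.$$
The {\it Green-Poisson residual function} of $\phi$ is
$$g_{\phi,D}={\sup}^*\{w:\: w\in\cS_{\phi,D}\},$$
where the star denotes upper semicontinuous (u.s.c.) regularization. For the ambient domain $D$ we write just $\cS_\phi$ and $g_\phi$.

The points of $\overline D$ that have no neighbourhood where $\phi$ is bounded form a compact set. Its parts in $D$ and in $\partial D$ are denoted by $L(\phi)$ and $BL(\phi)$. If both are pluripolar, $\phi$ is said to have {\it small unbounded locus}, and we write $\phi\in\PSH_s^-(D)$.

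The basic result on residual functions is \cite[Thm.~3.6]{R22}. For $D$ B-regular and $\phi\in\PSH_s^-(D)$, it says that $g_\phi$ is maximal off $L(g_\phi)$, vanishes on $\partial D\setminus BL(g_\phi)$, is {\it idempotent}, that is, $g_{g_\phi}=g_\phi$, and has the same residual functions as $\phi$ in subdomains. It is this theorem that makes $g_\phi=g_\psi$ a necessary condition for two such functions to be joined by a psh geodesic; see also the survey \cite{R23}.

In \cite{R22}, the four assertions are proved in the order just given. Maximality is obtained from balayage and convergence of Monge-Amp\`ere measures. The boundary values require an auxiliary Dirichlet problem and a domination principle with an exceptional boundary set \cite[Lem.~3.5]{R22}, whose proof uses Cegrell's energy classes. Idempotency is derived from these two properties. Later, \AA hag, Czy\.z, Lu and Rashkovskii \cite{ACLR} established idempotency in Cegrell's class $\mathcal N$ by means of a uniqueness theorem for the Monge-Amp\`ere equation; that class does not contain $\PSH_s^-(D)$.

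We go in the opposite direction. The assertion on subdomains is proved first, straight from the definition of the envelope. Idempotency is a special case of it, and the other two assertions follow by applying the definition to $g_\phi$ in place of $\phi$. This removes the balayage, the Dirichlet problem, the domination principle and the Cegrell classes. Monge-Amp\`ere theory enters only through three textbook properties of capacity. The subdomain can be arbitrary, whereas the argument in \cite{R22} applies idempotency in the subdomain and so needs it to be B-regular.

The idea is to push $g_\phi$ below a member of $\cS_\phi$ by adding a psh function of small $L^1$-norm. Corrections of this kind are the subject of \cite[\S9.V]{R22} and of the recent paper by Do and Nguyen \cite{DN}. On the whole of $D$ they need not exist, even for $\phi=\log|z_1|$ in the ball; see \cite[Rem.~4.4]{ACLR} and \cite[Cor.~1.3]{DN}. For pasting, however, the inequality is needed only on the boundary of a neighbourhood of the singular set. There it follows from quasicontinuity and compactness, as in the usual proof that monotone sequences converge in capacity. We retain two devices from \cite{R22}: the barrier argument, attributed there to \cite{LS}, and the addition of a small psh function that is very negative near the singular set.

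Section~2 collects the tools, and Section~3 proves the theorem. Section~4, which is not needed for that proof, examines the hypothesis. It shows that pluripolarity of $BL(\phi)$ alone is sufficient, and that idempotency fails for a negative pluriharmonic function in the ball of $\C^2$. The latter answers the question in \cite[\S9.I]{R22} in the negative.

\section{Pasting and capacity}

Throughout, $D$ is a bounded {\it B-regular} domain: each continuous function on $\partial D$ has a continuous extension to $\overline D$ that is psh in $D$. A psh function $u$ is {\it maximal} on an open set $\omega$ if, whenever $G\Subset\omega$ is open and $v$ is u.s.c. on $\overline G$ and psh in $G$, the inequality $v\le u$ on $\partial G$ implies $v\le u$ in $G$.

We use the standard pasting of psh functions in the following form.

\begin{lemma}\label{paste}
Let $\Omega$ be any bounded domain, and let $\psi\in\PSH^-(\Omega)$ be bounded on an open set $G\subset\Omega$. Let $v\le0$ be u.s.c. on $\Omega\cap\overline G$ and psh in $G$. If $v\le w$ on $\Omega\cap\partial G$ for some $w\in\cS_{\psi,\Omega}$, then $v$ is majorized on $G$ by a member of $\cS_{\psi,\Omega}$. In particular, $v\le g_{\psi,\Omega}$ on $G$.
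\end{lemma}

\begin{proof}
The function equal to $\max\{v,w\}$ on $G$ and to $w$ on $\Omega\setminus G$ is psh \cite[Cor.~2.9.15]{K} and nonpositive. It belongs to $\cS_{\psi,\Omega}$ because it differs from $w$ only on $G$, where $\psi$ is bounded.
\end{proof}

\begin{lemma}\label{barrier}
If $\psi\in\PSH^-(D)$ and $p\in\partial D\setminus BL(\psi)$, then some $w\in\cS_\psi$ tends to $0$ at $p$.
\end{lemma}

\begin{proof}
Let $\rho\in\PSH(D)\cap C(\overline D)$ equal $-|z-p|$ on $\partial D$. By the maximum principle, $\rho<0$ on $\overline D\setminus\{p\}$. Take a ball $V$ centered at $p$ such that $\psi$ is bounded on $D\cap\overline V$. For large $c$ we have $c\rho\le\psi$ on $D\cap\partial V$, so Lemma~\ref{paste} gives $w\in\cS_\psi$ with $c\rho\le w\le0$ on $D\cap V$.
\end{proof}

Fix a ball $B\Supset D$, and let $\Capa$ be the Bedford-Taylor capacity relative to $B$, which is countably subadditive. We need three classical facts; see \cite{BT} or \cite[Ch.~3,~4]{K}.

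\begin{enumerate}
\item[(A)] For any $w\in\PSH(D)$, there are open sets $U\subset D$ of arbitrarily small capacity such that $w|_{D\setminus U}$ is continuous.
\item[(B)] Every pluripolar subset of $\overline D$ lies in open sets $U\Subset B$ of arbitrarily small capacity. This applies to $\{\sup_j w_j<\sup_j^*w_j\}$, which is pluripolar for any sequence $w_j\in\PSH^-(D)$.
\item[(C)] The relative extremal function $h_U\in\PSH^-(B)$ of an open set $U\Subset B$ equals $-1$ on $U$, and $\|h_U\|_{L^1(B)}\le C_B\Capa(U)^{1/n}$.
\end{enumerate}
The bound in (C) is the formula $\Capa(U)=\int_B(dd^ch_U)^n$ combined with the estimate $\|h\|^n_{L^n(B)}\le C\int_B(dd^ch)^n$ for bounded psh functions $h$ with zero boundary values \cite{B}.

\section{Idempotency, maximality and boundary values}

The first step is to construct the correction described in the introduction.

\begin{lemma}\label{correct}
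Let $\phi\in\PSH^-(D)$, and let $F\subset\overline D\setminus BL(\phi)$ be a compact set such that $\phi$ is bounded on $F\cap D$. Then for any $\epsilon>0$ there are $w\in\cS_\phi$ and $h\in\PSH^-(D)$ with $\|h\|_{L^1(D)}<\epsilon$ and
$$g_\phi+h\le w\quad\text{on } F\cap D.$$
\end{lemma}

\begin{proof}
For $j\ge1$, let $w_j$ be the largest psh minorant of the u.s.c. function $\min\{\phi+j,0\}$. Then $\phi\le w_j\in\cS_\phi$, the sequence increases, and each member of $\cS_\phi$ lies below some $w_j$. In particular, $g_\phi=\sup_j^*w_j$.

Let $\delta>0$. By (A) and (B), there is an open set $U\subset D$ with $\Capa(U)<\delta$ such that the restrictions of the $w_j$ to $D\setminus U$ are continuous and converge pointwise to $g_\phi$. For each $p\in F\setminus U$ there is an index $j$ such that
\begin{equation}\label{dini}
g_\phi-\delta\le w_j
\end{equation}
at all points of $D\setminus U$ near $p$. For $p\in D$, this holds because $w_j(p)\to g_\phi(p)>-\infty$, the functions $w_j|_{D\setminus U}$ are continuous, and $g_\phi$ is u.s.c. For $p\in\partial D$, it follows from Lemma~\ref{barrier}, since $g_\phi\le0$. As $F\setminus U$ is compact and the sequence increases, (\ref{dini}) holds on $(F\cap D)\setminus U$ with a single $j$.

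Choose $M>0$, independent of $\delta$, with $\phi\ge-M$ on $F\cap D$, and put $w=w_j$ and $h=Mh_U-\delta$. The required inequality follows from (\ref{dini}) outside $U$, and on $F\cap U$ we have $g_\phi+h\le-M\le\phi\le w$. By (C), $\|h\|_{L^1(D)}<\epsilon$ if $\delta$ is small.
\end{proof}

\begin{theorem}\label{main} {\rm (Rashkovskii \cite[Thm.~3.6]{R22})}
For $\phi\in\PSH_s^-(D)$, the following hold:
\begin{enumerate}
\item[(i)] $g_\phi$ is maximal on $D\setminus L(g_\phi)$;
\item[(ii)] $g_\phi$ tends to $0$ at each point of $\partial D\setminus BL(g_\phi)$;
\item[(iii)] $g_{g_\phi}=g_\phi$;
\item[(iv)] $g_{g_\phi,D'}=g_{\phi,D'}$ for every domain $D'\subset D$. Hence $g_{\phi,D'}=g_{\psi,D'}$ whenever $\psi\in\PSH_s^-(D)$ and $g_\psi=g_\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (iv). Write $g=g_\phi$ and $g'=g_{\phi,D'}$. Since $\phi\le g$, we have $g'\le g_{g,D'}$. For the reverse inequality, we must show that
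\begin{equation}\label{goal}
u\in\PSH^-(D'),\quad u\le g+A\ \text{ for some } A>0\qquad\Longrightarrow\qquad u\le g'.
\end{equation}

Let $\epsilon>0$. The set $K=L(\phi)\cup BL(\phi)$ is compact and pluripolar, so (B) and (C) give open sets $N$ and $U$ with $K\subset N\Subset U\Subset B$ and $\|h_U\|_{L^1(B)}<\epsilon$. The function $\phi$ is bounded on $D\setminus N$, because $\overline D\setminus N$ is compact and misses $K$. Take $w$ and $h$ from Lemma~\ref{correct} for $F=\overline D\cap\partial N$, and put
$$v=u+Ah_U+h\in\PSH^-(D').$$
Since $h_U=-1$ on $\overline N$,
\begin{equation}\label{onN}
v\le g+h\quad\text{on } D'\cap\overline N.
\end{equation}
In particular, $v\le w$ on $D'\cap\partial N$. Lemma~\ref{paste}, with $\Omega=D'$, $\psi=\phi$ and $G=D'\setminus\overline N$, gives $v\le g'$ on $D'\setminus\overline N$. On $D'\cap\overline N$ we have $v\le g\le g'$, by (\ref{onN}) and because members of $\cS_\phi$ restrict to members of $\cS_{\phi,D'}$.

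Thus $v\le g'$ in $D'$, while $\|u-v\|_{L^1(D')}<(A+1)\epsilon$. Letting $\epsilon\to0$, we get $u\le g'$ almost everywhere, and hence everywhere, both functions being psh. This proves (\ref{goal}) and the first claim of (iv). The second follows by applying the first to both $\phi$ and $\psi$.

Assertion (iii) is the case $D'=D$.

For (ii), let $p\in\partial D\setminus BL(g)$. By Lemma~\ref{barrier}, some $w\in\cS_g$ tends to $0$ at $p$, and $w\le g_g=g\le0$.

For (i), let $G\Subset D\setminus L(g)$ be open, and let $v$ be u.s.c. on $\overline G$ and psh in $G$, with $v\le g$ on $\partial G$. Then $g$ is bounded on $G$, and $v\le0$ by the maximum principle. Lemma~\ref{paste} with $\Omega=D$ and $\psi=w=g$ gives $v\le g_g=g$ on $G$.
\end{proof}

\section{Large unbounded loci}

If one pastes along a level set of a psh function instead of $\partial N$, the assumption on $L(\phi)$ becomes unnecessary. This takes two facts from potential theory in the plane. First, if $s$ is subharmonic near $a\in\C$ and $s(a)>c$, then the open set $\{s<c\}$ is thin at $a$, and so it misses arbitrarily small circles centered at $a$ \cite[\S5.4]{Ran}. Second, an u.s.c. function is subharmonic if at each point it satisfies the sub-mean inequality for some sequence of radii tending to $0$ \cite[\S3.2]{H}.

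\begin{proposition}\label{onlyBL}
Theorem~\ref{main} remains true if $\PSH_s^-(D)$ is replaced by the class of all $\phi\in\PSH^-(D)$ with pluripolar $BL(\phi)$.
\end{proposition}

\begin{proof}
Only (\ref{goal}) needs a new proof. By Josefson's theorem \cite[\S4.7]{K}, there is $\Psi\in\PSH(\Cn)$, $\Psi\not\equiv-\infty$, negative on $\overline D$ and equal to $-\infty$ on $BL(\phi)$. Put $\sigma=\epsilon(\phi+\Psi)$. The set $\{\sigma\ge-A-1\}$ is closed in $D$, the function $\phi$ is bounded on it, and its closure $F$ in $\Cn$ misses $BL(\phi)$. Take $w$ and $h$ from Lemma~\ref{correct} for this $F$, and define on $D'$
$$v=u+\sigma+h,\qquad
\tilde w=\begin{cases}\max\{v,w\}&\text{where }\sigma\ge-A,\\ w&\text{where }\sigma<-A.\end{cases}$$
Where $-A-1\le\sigma<-A$, we have $v\le g+h\le w$. Hence $\tilde w=\max\{v,w\}$ on all of $D'\cap F$.

On the open set $\{\sigma<-A\}$, the function $\tilde w$ is psh. Let $a\in D'$ satisfy $\sigma(a)\ge-A$. Then $\tilde w$ is u.s.c. at $a$, since it agrees at $a$ with its u.s.c. majorant $\max\{v,w\}$. Each complex line through $a$ contains arbitrarily small circles centered at $a$ and lying in $F$. On these circles, $\tilde w$ inherits the sub-mean inequality from $\max\{v,w\}$. So $\tilde w$ is psh in $D'$, and it belongs to $\cS_{\phi,D'}$ because $\phi$ is bounded on $F\cap D$.

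It follows that $v\le g'$ where $\sigma\ge-A$. Elsewhere, $v\le g\le g'$. Since $v\to u$ in $L^1_{loc}(D')$ as $\epsilon\to0$, we obtain $u\le g'$.
\end{proof}

The assumption on $BL(\phi)$, in contrast, cannot be omitted.

\begin{example}\label{counter}{\rm
We construct a negative pluriharmonic function $\phi$ in the unit ball $\B\subset\C^2$ such that $g_\phi$ is bounded and not identically zero. Then $0\in\cS_{g_\phi}$, and so $g_{g_\phi}=0\ne g_\phi$.

For $j\ge1$, normalize the monomial $z_1^jz_2^{j+1}$ to have maximum modulus $1$ on $\overline\B$. The maximum is attained exactly on the torus
$$T_j=\{z\in\partial\B:\: |z_1|^2=j/(2j+1)\}.$$
These tori have pairwise disjoint open neighbourhoods $V_j$. Let $f_j$ be a power of the normalized monomial, so high that $|f_j|\le2^{-j}$ on $\overline\B\setminus V_j$. Then $\sum_j|f_j|\le2$ on $\overline\B$, and $|f_j(z)|\le|z|^j$ by homogeneity.

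Let $\Pi(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$ be the Poisson kernel of the unit disk, and let $r_j=j/(j+1)$. Each function $s_j=1-\Pi(r_jf_j)$ is bounded and pluriharmonic in $\B$, and
$$s_j\le2|f_j|,\qquad |s_j(z)|\le\frac{2|z|^j}{1-|z|}.$$
Hence the functions
$$\phi_k=-4+\sum_{j\ge k}s_j$$
are pluriharmonic and nonpositive, and they tend to $-4$ as $k\to\infty$. Put $\phi=\phi_1$. Since $\phi_k-\phi$ is bounded, $\phi_k\in\cS_\phi$ for all $k$. Therefore $g_\phi\ge-4$.

Now let $w\in\cS_\phi$. As $\phi\le s_j$ for every $j$, there is $C>0$, independent of $j$, such that
$$w\le\min\{0,\,C-\Pi(r_jf_j)\}.$$
Let $m$ be the mean value of $w$ on the torus $|z_1|=|z_2|=1/2$. Means of psh functions over such tori increase with the radii, so $m$ does not exceed the mean of $w$ over $tT_j$ for $t<1$ close to $1$. The map $f_j$ sends the uniform measure on $T_j$ to that on the unit circle. Letting $t\to1$ in the bound for $w$, we get, for $0<\delta<\pi$,
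$$m\le\frac1{2\pi}\int_{-\delta}^{\delta}\bigl(C-\Pi(r_je^{i\theta})\bigr)\,d\theta\ \longrightarrow\ \frac{C\delta}{\pi}-1\qquad(j\to\infty).$$
Thus $m\le-1$. At points with $|z_1|,|z_2|<1/4$, the Poisson kernel of the bidisk of radius $1/2$ is at least $1/9$. Since $w\le0$, this gives $w\le-1/9$ at all such points. As $w\in\cS_\phi$ was arbitrary, $g_\phi(0)\le-1/9$.}
\end{example}

\begin{remark}{\rm
For this $\phi$, the functions $w_j$ from the proof of Lemma~\ref{correct} are locally bounded and maximal, and $g_{w_j}=g_\phi\neq0$. They increase, outside a pluripolar set, to a bounded function, whose residual function is $0$. So in the theorem on increasing sequences in \cite[\S6]{R22}, it is not enough to impose the smallness condition on the limit alone.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACLR} P. \AA hag, R. Czy\.z, C.H. Lu and A. Rashkovskii, {\it Geodesic connectivity and rooftop envelopes in the Cegrell classes}, Math. Ann. {\bf 391} (2025), 3333--3361.

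\bibitem{BT} E. Bedford and B.A. Taylor, {\it A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{B} Z. B\l ocki, {\it Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. {\bf 41} (1993), 151--157.

\bibitem{DN} T.D. Do and V.T. Nguyen, {\it Difference envelopes and boundary values in the Cegrell classes}, arXiv:2612.20078.

\bibitem{H} L. H\"ormander, {\it Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem{K} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{LS} F. L\'arusson and R. Sigurdsson, {\it Plurisubharmonic extremal functions, Lelong numbers and coherent ideal sheaves}, Indiana Univ. Math. J. {\bf 48} (1999), 1513--1534.

\bibitem{Ran} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{R22} A. Rashkovskii, {\it Rooftop envelopes and residual plurisubharmonic functions}, Ann. Polon. Math. {\bf 128} (2022), 159--191; arXiv:2103.14514 (the version cited here).

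\bibitem{R23} A. Rashkovskii, {\it Plurisubharmonic interpolation and plurisubharmonic geodesics}, arXiv:2306.11403.

\end{thebibliography}

\end{document}
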